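# A short length–area proof that Yoccoz Julia sets are holomorphically removable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn proved that the Julia set of an at most finitely renormalizable quadratic polynomial with only repelling cycles is holomorphically removable. We deduce this from Yoccoz's local connectivity theorem by comparing two series over puzzle pieces. One converges by the Cauchy–Schwarz inequality, and the other diverges by counting. The same comparison shows that the Julia set has zero area.

## 1. Introduction

Let $f(z)=z^2+c$ have connected Julia set $J$. Assume one of the following.

* **(H1)** Both fixed points of $f$ are repelling, and $f$ is not renormalizable.
* **(H2)** All cycles of $f$ are repelling, and $f$ is not infinitely renormalizable.

As in [K], renormalization means simple renormalization.

**Theorem (Kahn [K]).** *Let $U\supset J$ be open, and let $h:U\to\mathbb C$ be a topological embedding that is holomorphic on $U\setminus J$. Then $h$ is holomorphic on $U$.*

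### Previous work

Under these hypotheses, Yoccoz proved that $J$ is locally connected (see [H, M]), and Lyubich [L] and Shishikura proved that it has zero area. For a non-recurrent critical point, removability follows from Jones [J] and Carleson–Jones–Yoccoz [CJY]. Under growth conditions on the derivative along the critical orbit, it follows from Jones–Smirnov [JS] and Graczyk–Smirnov [GS]. Recent general characterizations of removability are discussed in [N2]; we do not use them.

Kahn's is the only proof of the full theorem that I know. It has four parts:

1. A quasiconformal extension theorem for a "recursively notched square", proved using a theorem of Nag and Sullivan.
2. Embeddings of that model into the puzzle pieces.
3. A tiling of each piece by univalent pullbacks, whose residual set is removable by theorems of McMullen and Ahlfors–Beurling.
4. Further arguments for primitive and for satellite renormalization.

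### What is new

The proof below needs none of these four parts. For a puzzle piece $P$ of depth $n$ and a suitable fixed compact set $X\subset J$, put
$$d(P)=\deg(f^n|_P),\qquad P^*=P\cap f^{-n}(X).$$
Write $|E|$ for one-dimensional Lebesgue measure. Summing over the pieces of all large depths, we show that
$$\sum_P\frac{|\operatorname{Re}h(P^*)|^2}{d(P)}<\infty, \tag{A}$$
$$\sum_{P:\ z\in P^*}\frac1{d(P)}=\infty\quad\text{for all but countably many }z\in J. \tag{B}$$
Fubini's theorem then makes $h$ absolutely continuous on almost every horizontal and vertical line.

The main new ingredient is (A). It covers all pieces at once, whatever their branching and however they overlap, so no tiling is needed.

The only substantial results we quote are Yoccoz's theorem, stated as (Y1) and (Y2) below, and the straightening theorem that enters the definition of repeated renormalization. Kahn also relies on these theorems. He quotes in addition Yoccoz's divergence of moduli, whereas we prove (B) directly.

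Several ideas are borrowed. Crossing $J$ along a Cantor set of ray pairs is Kahn's idea [K, §2.3]. Counting children of critical pieces is due to Branner–Hubbard [BH] and Yoccoz, and was applied to area by McMullen, Lyubich and Shishikura. Passing from a square sum to absolute continuity on lines follows Jones–Smirnov [JS]. Curves that meet the exceptional set in few points are central to Ntalampekos's work [N1].

## 2. The puzzle

The first part of Yoccoz's theorem is the following [H, M]; see also [KvS, Theorem 1.1].

> **(Y1)** $J$ is locally connected and equals the filled Julia set.

Let $\mathbb T=\mathbb R/\mathbb Z$. By the theorems of Böttcher and Carathéodory, there is a proper continuous surjection $\psi:[0,\infty)\times\mathbb T\to\mathbb C$ with
$$f(\psi(t,\theta))=\psi(2t,2\theta).$$
It maps $\{t>0\}$ conformally onto $\mathbb C\setminus J$, in the coordinate $t+i\theta$. The loop $\gamma(\theta)=\psi(0,\theta)$ maps $\mathbb T$ onto $J$. Define the potential $G$ by $G(\psi(t,\theta))=t$, so that $G\circ f=2G$.

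The *spiral* of angle $\theta$ and slope $s$ is
$$S(\theta,s)=\{\psi(t,\theta+st):t\ge0\}.$$
It meets $J$ only at $\gamma(\theta)$. For $s=0$ it is an external ray together with its landing point. All arcs below are nondegenerate.

**Lemma 1.** *Let $x\ne y$ be points of $J$.*

*(a) There is a unique arc $[x,y]\subset J$ joining them. Every path in $J$ through $x$ and $y$ contains it.*

*(b) There are Borel maps $\theta_1,\theta_2:(x,y)\to\mathbb T$ with $\gamma(\theta_j(z))=z$, such that $S(\theta_1(z),s)\cup S(\theta_2(z),s)$ separates $x$ from $y$ for all $z\in(x,y)$ and all $s$.*

*Proof.* (a) The set $J=\gamma(\mathbb T)$ is path connected, and a path contains an arc joining any two of its points. Two different arcs from $x$ to $y$ would give a Jordan curve in $J$. By the maximum principle, its inside would lie in the filled Julia set. But that set is $J$, which has empty interior.

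(b) Choose $\theta_x,\theta_y$ with $\gamma(\theta_x)=x$ and $\gamma(\theta_y)=y$. They cut $\mathbb T$ into two closed intervals $T_1,T_2$, and $\gamma(T_j)\supset[x,y]$ by (a). Let $\theta_j(z)$ be the first point of $T_j$ that maps to $z$. This function is semicontinuous, hence Borel.

The two spirals, together with $\infty$, form a Jordan curve. It cuts $\{G>1\}$ into two sectors, one in each complementary component. The spirals $S(\theta_x,s)$ and $S(\theta_y,s)$ avoid the curve and join $x$ and $y$ to different sectors. ∎

Let $Z$ be a nonempty finite union of repelling cycles. Put $Z_n=f^{-n}(Z)$, $Z_\infty=\bigcup_n Z_n$, and
$$V_n=\mathbb C\setminus\{\psi(t,\theta):\ t\ge2^{-n}\ \text{ or }\ \gamma(\theta)\in Z_n\}.$$
The sets $V_n$ are open and bounded, with $V_{n+1}=f^{-1}(V_n)\subset V_n$ and $J\setminus V_n=Z_n$.

The components of $V_n$ are the *pieces of depth $n$*. We write $P_n(z)$ for the one containing $z$. Pieces are simply connected, because the complement of $V_n$ in the sphere is connected. Hence $f:P_{n+1}(z)\to P_n(f(z))$ is a proper map, of degree $2$ if $0\in P_{n+1}(z)$ and of degree $1$ otherwise.

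Let $\alpha$ be the fixed point other than $\gamma(0)$. The second part of Yoccoz's theorem describes the puzzle of $\alpha$.

> **(Y2)** Take $Z=\{\alpha\}$ and $z\in J\setminus Z_\infty$. Either $\bigcap_nP_n(z)=\{z\}$, or $f$ is renormalizable and an iterate of $f$ maps $\bigcap_nP_n(z)$ into the little Julia set $J'$ of its first renormalization.

See [H], and also [M, §1] for the non-renormalizable case and [S, §4] for the renormalizable case. If the critical orbit lands on $\alpha$, the first alternative holds by the classical expansion of postcritically finite maps.

The next lemma is the only place where renormalization appears.

**Lemma 2.** *The set $Z$ can be chosen so that*

*(a) every arc in $J$ meets $Z_\infty$;*

*(b) $\operatorname{diam}P_n(z)\to0$ for every $z\in J\setminus Z_\infty$.*

*Proof.* (a) An arc in $J$ that avoids all iterated preimages of $\alpha$ lies in a single piece of each depth of the puzzle of $\alpha$. If $f$ is not renormalizable, (Y2) shows that there is no such arc, so we take $Z=\{\alpha\}$.

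Otherwise, we use induction on the number of renormalizations. By the straightening theorem [DH], a homeomorphism $\chi:J'\to J(f_1)$ conjugates the first renormalization to a quadratic polynomial $f_1$. This polynomial satisfies (H2) and has one fewer renormalization. Let $Z'$ satisfy (a) for $f_1$, and let $Z$ consist of $\alpha$ and the $f$-orbit of $\chi^{-1}(Z')$. If an arc avoids the iterated preimages of $\alpha$, then by (Y2) some iterate of it contains an arc in $J'$. A further iterate therefore meets $\chi^{-1}(Z')$.

(b) The nested compact sets $\overline{P_n(z)}$ intersect in a subset of $J$. Suppose that it contains two points $x\neq y$. By (a), $(x,y)$ contains a point of some $Z_n$. By Lemma 1(b), two rays landing there separate $x$ from $y$. The connected set $P_n(z)$ avoids these rays and their landing point, so its closure cannot contain both $x$ and $y$. ∎

Fix this $Z$ from now on.

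## 3. Random curves crossing $J$

We first choose a random point on an arc of $J$ whose external angles are not too concentrated.

**Lemma 3.** *For every arc $I_0\subset J$, there are a random point $\zeta\in I_0$ and constants $C,a>0$ such that*
$$\mathbb P\big(\zeta\in\gamma(T)\big)\le C|T|^a\quad\text{for every closed interval }T\subset\mathbb T .$$

*Proof.* Let $\mathcal I$ be the finite family consisting of $I_0$ and the arcs $[p,q]$ with $p\in Z$ and $q\in Z_1\setminus Z$.

Every arc $I\subset J$ has an iterate containing a member of $\mathcal I$. Indeed, $I\cap Z_\infty$ is infinite by Lemma 2(a), while each $Z_n$ is finite. So for some $n$, the arc $I$ meets both $Z_n$ and $Z_{n+1}\setminus Z_n$. The path $f^n(I)$ then meets both $Z$ and $Z_1\setminus Z$, and Lemma 1(a) applies.

In each $I\in\mathcal I$ choose two disjoint subarcs $I^0,I^1$. For $i=0,1$, choose $m=m(I,i)$ and $I'=I'(I,i)\in\mathcal I$ with $f^m(I^i)\supset I'$. Let $M\ge1$ bound all these $m$. By uniform continuity of $\gamma$, there is $\delta>0$ such that $\gamma(T)$ never meets both $I^0$ and $I^1$ when $|T|\le\delta$.

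For finite binary words $w$, define recursively
$$I[\varnothing]=I,\qquad I[iw]=I^i\cap f^{-m}\big(I'[w]\big).$$
By induction, these sets are compact and nonempty, and they decrease as the word is extended on the right.

If $|T|\le\delta2^{-Mk}$, then $\gamma(T)$ meets $I[w]$ for at most one word $w$ of length $k$. Indeed, the choice of $\delta$ determines the first letter. The remaining letters are determined by induction, because $f^m(\gamma(T))=\gamma(2^mT)$ and $|2^mT|\le\delta2^{-M(k-1)}$.

Toss independent fair coins $\omega_1,\omega_2,\dots$, and let $\zeta$ be the first point of $\bigcap_kI_0[\omega_1\dots\omega_k]$ along $I_0$. It is measurable, being the limit of the first points of these sets. We have $\mathbb P(\zeta\in\gamma(T))\le2^{-k}$ whenever $|T|\le\delta2^{-Mk}$. This proves the lemma with $a=1/M$. ∎

Let $B=\{0<G<1\}$, and let $dA$ denote area. A *fence* is a random finite family $\Gamma$ of curves with two properties:

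* Each curve meets $J$ in at most one point and is smooth elsewhere.
* There are a Borel function $\rho\ge0$ on $B$ and $\varepsilon>0$ such that, for all Borel $g\ge 0$,
$$\mathbb E\int_{\Gamma\cap B}g\,|dz|\le\int_Bg\rho\,dA,\qquad\text{and}\qquad \int_B\rho^2G^{-\varepsilon}\,dA<\infty. \tag{1}$$

A finite union of fences is a fence: add the functions $\rho$ and take the smallest $\varepsilon$. The factor $G^{-\varepsilon}$ is what will allow us to sum over all depths.

**Lemma 4.** *Let $X\subset J$ and $Y\subset\mathbb C$ be disjoint compact sets. There is a fence $\Gamma$ such that, for every outcome, every path from $X$ to $Y$ meets $\Gamma$ before its final time.*

*Proof.* It suffices to find, for each $(x,y)\in X\times Y$, a fence whose outcomes all separate a fixed disc about $x$ from a fixed disc about $y$. Finitely many products of such discs cover $X\times Y$, and we take the union of the corresponding fences.

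If $y\notin J$, use a circle about $y$ with radius uniform in $[r,2r]$, where $2r<\operatorname{dist}(y,J)$. Then (1) holds with $\rho=1/r$ on the annulus swept out and $\rho=0$ elsewhere.

If $y\in J$, choose a compact arc $I_0\subset(x,y)$ and take $\zeta$ from Lemma 3. Let $s$ be uniform in $[0,1]$ and independent of $\zeta$. Put
$$\Gamma=S(\theta_1(\zeta),s)\cup S(\theta_2(\zeta),s).$$
By Lemma 1(b), $\Gamma$ separates $x$ from $y$. All outcomes lie in the closed set
$$\{\psi(t,\theta+st):t\ge0,\ 0\le s\le1,\ \gamma(\theta)\in I_0\},$$
which meets $J$ only in $I_0$. Hence they separate fixed discs about $x$ and $y$.

It remains to check (1) for each of the two spirals. Its random angle $\theta$ satisfies $\mathbb P(\theta\in T)\le C|T|^a$. For Borel $g\ge0$ on $(0,1)\times\mathbb T$, averaging first over $s$ gives
$$\mathbb E\int_0^1g(t,\theta+st)\sqrt{1+s^2}\,dt\le\int_0^1\!\!\int_{\mathbb T}g\sigma\,d\eta\,dt,
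\qquad \sigma(t,\eta)=\frac{\sqrt2}{t}\,\mathbb P\big(\theta\in[\eta-t,\eta]\big).$$
We have $\int_{\mathbb T}\sigma\,d\eta=\sqrt2$ and $\sigma\le\sqrt2\,Ct^{a-1}$. Therefore
$$\int_0^1\!\!\int_{\mathbb T}\sigma^2t^{-a/2}\,d\eta\,dt\le2C\int_0^1t^{a/2-1}\,dt<\infty.$$
Changing variables by the conformal map $\psi$ gives (1), with $\rho\circ\psi=\sigma/|\psi'|$ and $\varepsilon=a/2$. ∎

## 4. The convergent series

Choose $n_0$ with $D:=\{G\le2^{-n_0}\}\subset U$. Let $\mathcal P$ be the family of all pieces of depth at least $n_0$. Recall that $d(P)=\deg(f^n|_P)$ and $P^*=P\cap f^{-n}(X)$ when $P$ has depth $n$.

**Proposition A.** *Let $X\subset J\setminus Z$ be compact, and let $h:U\to\mathbb C$ be an embedding that is holomorphic off $J$. Then*
$$\sum_{P\in\mathcal P}\frac{|\operatorname{Re}h(P^*)|^2}{d(P)}<\infty.$$

*Proof.* Apply Lemma 4 to $X$ and $Y=\partial V_0$, obtaining $\Gamma,\rho,\varepsilon$. Put $K=\int_B\rho^2G^{-\varepsilon}\,dA$.

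Fix $P\in\mathcal P$ of depth $n$. Write $F=f^n$ and $\Gamma_P=P\cap F^{-1}(\Gamma)$. We have $F(\partial P)\subset Y$, so in particular $P^*$ is compact. We claim that, for every outcome,
$$\operatorname{Re}h(P^*)\subset\operatorname{Re}h(\Gamma_P). \tag{2}$$
Given $z\in P^*$, move vertically from $h(z)$ until first reaching the boundary of the bounded open set $h(P)$. The preimage of this segment under $h$ is a path from $z$ to $\partial P$, lying in $P$ until its final time. Its image under $F$ runs from $X$ to $Y$, and so meets $\Gamma$ before that time. Thus the path meets $\Gamma_P$. Since $\operatorname{Re}h$ is constant along the path, (2) follows.

The set $\Gamma_P\cap J$ is finite, and $F$ has no critical points off $J$. So (2) gives
$$|\operatorname{Re}h(P^*)|\le\int_{\Gamma_P\setminus J}|h'|\,|dz|=\int_{\Gamma\cap B}g\,|dw|,
\qquad g(w)=\sum_{z\in P,\ F(z)=w}\frac{|h'(z)|}{|F'(z)|}.$$
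Take expectations, apply (1), and change variables back to $P$:
$$|\operatorname{Re}h(P^*)|\le\int_{P\setminus J}|h'|\,(\rho\circ F)\,|F'|\,dA.$$
Now apply Cauchy–Schwarz with the weight $(G\circ F)^\varepsilon=(2^nG)^\varepsilon$:
$$|\operatorname{Re}h(P^*)|^2\le\int_{P\setminus J}|h'|^2(2^nG)^\varepsilon\,dA\ \cdot\int_{P\setminus J}\big((\rho^2G^{-\varepsilon})\circ F\big)\,|F'|^2\,dA .$$
The second factor is at most $K\,d(P)$.

Pieces of depth $n$ are disjoint and lie in $\{2^nG<1\}$. Dividing by $d(P)$ and summing, we obtain
$$\sum_{P\in\mathcal P}\frac{|\operatorname{Re}h(P^*)|^2}{d(P)}
\le K\int_{D\setminus J}|h'|^2\sum_{n:\ 2^nG<1}(2^nG)^\varepsilon\,dA
\le\frac{K}{1-2^{-\varepsilon}}\,\operatorname{area}h(D).$$
The last step sums a geometric series and uses the injectivity of $h$. The result is finite because $D$ is compact. ∎

## 5. The divergent series

**Proposition B.** *There is a compact set $X\subset J\setminus Z$ such that, for every $z\in J\setminus Z_\infty$,*
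$$\sum_{n:\ f^n(z)\in X}\frac1{d(P_n(z))}=\infty.$$

*Proof.* Write $z_j=f^j(z)$. Let $Q_m=P_m(0)$ be the *critical piece* of depth $m$, with $Q_m=\varnothing$ if $0\in Z_m$. Then
$$\log_2d(P_n(z))=\#\{0\le j<n:\ z_j\in Q_{n-j}\}. \tag{3}$$

Let $X=\{x\in J:\operatorname{dist}(x,Z)\ge r\}$, with $r>0$ small. Since $Z$ consists of repelling cycles, every orbit in $J\setminus Z_\infty$ visits $X$ infinitely often. If $0\notin Z_\infty$, we also take $r<\operatorname{dist}(0,Z)$. Lemma 2(b) then gives $N\ge1$ with $Q_N\cap J\subset X$.

**Case 1: the orbit of $z$ or the orbit of $0$ visits some $Q_m$ only finitely often.** This includes the case $0\in Z_\infty$. Increasing $m$, we may assume that there are at most $m$ visits.

Let $j_1<j_2<\cdots$ be the indices counted in (3) that satisfy $n-j\ge m$. The points $z_{j_1}$ and $0$ lie in the same piece of depth $n-j_1$. Hence both $z_{j_i}$ and $f^{j_i-j_1}(0)$ lie in $Q_{n-j_i}\subset Q_m$. There are therefore at most $m$ such indices, and fewer than $m$ others. So $d(P_n(z))\le4^m$ for all $n$, and the series diverges.

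**Case 2: both orbits visit every $Q_m$ infinitely often.** For $\tau\ge1$, call $Q_{m+\tau}$ a *child* of $Q_m$ if $f^\tau(Q_{m+\tau})=Q_m$ and no intermediate image contains $0$. In that case $f^\tau:Q_{m+\tau}\to Q_m$ has degree $2$. Each critical piece has at most one parent.

*Every $Q_m$ has at least two children.* Suppose that $\nu\ge1$ and $f^\nu(0)\in Q_m$. The last critical piece among $f^j(Q_{m+\nu})$, $0\le j<\nu$, is a child $Q_{m+\tau}$ of $Q_m$, and
$$\tau\le\nu,\qquad f^{\nu-\tau}(0)\in Q_{m+\tau}\subset Q_m .$$
Suppose that this is the only child. Then $\tau$ does not depend on $\nu$, and we can repeat the argument with $\nu-\tau,\nu-2\tau,\dots$ until we reach $0$. Since $\nu$ can be arbitrarily large, the whole orbit $O$ of $0$ under $f^\tau$ lies in $Q_{m+\tau}$.

If $O\subset Q_{m+i\tau}$, then $f^\tau$ maps $Q_{m+(i+1)\tau}$ onto $Q_{m+i\tau}$ with degree $2$. So $Q_{m+(i+1)\tau}$ is the full preimage of $Q_{m+i\tau}$ inside $Q_{m+\tau}$, and it too contains $O$. By induction and Lemma 2(b), $O=\{0\}$. This is impossible, because a periodic critical point is superattracting, whereas $0\in J$.

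It follows that, for each $k$, the piece $Q_N$ has at least $2^k$ descendants in generation $k$. Each maps onto $Q_N$ with degree $2^k$.

Let $Q_m$ be one of them, and let $e\ge0$ be the first time with $z_e\in Q_m$. For $j<e$ we have $z_j\notin Q_{m+e-j}$, so $f^e:P_{m+e}(z)\to Q_m$ has degree $1$. With $\ell=e+m-N$, the map
$$f^\ell:P_{\ell+N}(z)\to Q_N$$
therefore has degree $2^k$.

Let $n$ be the $N$-th time after $\ell$ at which the orbit of $z$ visits $Q_N$. Then $z_n\in X$. Since $n\ge\ell+N$, at most $k$ indices $j<\ell$ are counted in (3). An index $j\in[\ell,n)$ is counted only if $z_j\in Q_N$ or $n-j<N$, and there are at most $2N$ of these. Hence
$$d(P_n(z))\le2^{k+2N}.$$

The time $e$ is nondecreasing in $m$, so $\ell$ and $n$ are strictly increasing in $m$. Distinct descendants thus give distinct terms of the series. Each generation contributes at least $2^k\cdot2^{-k-2N}=4^{-N}$, so the series diverges. ∎

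## 6. Proof of the theorem

Take $X$ from Proposition B. Let $h_1,h_2:U\to\mathbb C$ be any two embeddings that are holomorphic off $J$, and put $u_i=\operatorname{Re}h_i$. On $\mathbb R^2$ define
$$\Phi=\sum_{P\in\mathcal P}\frac1{d(P)}\,\mathbf 1_{u_1(P^*)\times u_2(P^*)}.$$
By Proposition A and Cauchy–Schwarz, $\Phi$ is integrable. By Proposition B, $\Phi(u_1(z),u_2(z))=\infty$ for every $z\in J\setminus Z_\infty$. Since $Z_\infty$ is countable,
$$\operatorname{area}\{(u_1(z),u_2(z)):z\in J\}=0. \tag{4}$$

First take $h_1(z)=z$ and $h_2(z)=-iz$. Then (4) says that $J$ has zero area.

Next take $h_1(z)=z$ or $-iz$, and $h_2=h$ or $-ih$. By (4) and Fubini's theorem, almost every horizontal or vertical line $L$ satisfies $|u(J\cap L)|=0$, for both $u=\operatorname{Re}h$ and $u=\operatorname{Im}h$. If $\Lambda\subset L\cap U$ is a segment with endpoints $p,q$, the intermediate value theorem gives
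$$|u(p)-u(q)|\le|u(\Lambda)|=|u(\Lambda\setminus J)|\le\int_{\Lambda\setminus J}|h'|\,|dz|. \tag{5}$$

Extend $h'$ by zero on $J$. It lies in $L^2_{\rm loc}(U)$, because $\int_E|h'|^2\,dA\le\operatorname{area}h(E)$ for compact $E\subset U$. So (5) shows that $h$ is locally absolutely continuous on almost every horizontal and vertical line.

Since $J$ has zero area, the partial derivatives of $h$ equal $h'$ and $ih'$ almost everywhere. Hence $h\in W^{1,2}_{\rm loc}(U)$ and $\bar\partial h=0$ in the sense of distributions. By Weyl's lemma, $h$ is holomorphic on $U$. ∎

## References

[BH] B. Branner and J. H. Hubbard, *The iteration of cubic polynomials, II*, Acta Math. 169 (1992).

[CJY] L. Carleson, P. W. Jones and J.-C. Yoccoz, *Julia and John*, Bol. Soc. Brasil. Mat. 25 (1994).

[DH] A. Douady and J. H. Hubbard, *On the dynamics of polynomial-like mappings*, Ann. Sci. École Norm. Sup. 18 (1985).

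[GS] J. Graczyk and S. Smirnov, *Non-uniform hyperbolicity in complex dynamics*, Invent. Math. 175 (2009).

[H] J. H. Hubbard, *Local connectivity of Julia sets and bifurcation loci: three theorems of J.-C. Yoccoz*, in Topological Methods in Modern Mathematics, Publish or Perish, 1993.

[J] P. W. Jones, *On removable sets for Sobolev spaces in the plane*, in Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995.

[JS] P. W. Jones and S. Smirnov, *Removability theorems for Sobolev functions and quasiconformal maps*, Ark. Mat. 38 (2000).

[K] J. Kahn, *Holomorphic removability of Julia sets*, arXiv:math/9812164.

[KvS] O. Kozlovski and S. van Strien, *Local connectivity and quasi-conformal rigidity of non-renormalizable polynomials*, Proc. London Math. Soc. 99 (2009).

[L] M. Lyubich, *On the Lebesgue measure of the Julia set of a quadratic polynomial*, arXiv:math/9201285.

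[M] J. Milnor, *Local connectivity of Julia sets: expository lectures*, in The Mandelbrot Set, Theme and Variations, Cambridge Univ. Press, 2000; arXiv:math/9207220.

[N1] D. Ntalampekos, *CNED sets: countably negligible for extremal distances*, Selecta Math. 30 (2024).

[N2] D. Ntalampekos, *CNED sets and Sobolev removability*, arXiv:2612.05424.

[S] D. Schleicher, *On fibers and renormalization of Julia sets and Multibrot sets*, arXiv:math/9902156.
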